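\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[1]{{\mathbf E}\left\{#1\right\}}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\I}[1]{{\mathbf 1}_{[#1]}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the ballot theorem\\ for random walks with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the ballot theorem of Addario-Berry and Reed for
centred random walks with positive, finite variance. Both of its bounds come
from one elementary identity for the smallest partial sum. The only result we
quote is the local limit theorem for the unconditioned walk.
\end{abstract}

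\section{Introduction}\label{sec:introduction}
Suppose that $n$ ballots are counted in random order and that the winner's
final margin is $k$. The ballot theorem of \citet{bertrand} says that the
winner leads from the first ballot to the last with probability $k/n$. In
other words, a random walk $S$ with steps $\pm1$, conditioned on $S_n=k>0$, is
positive at times $1,\ldots,n$ with probability $k/n$. Many extensions that
keep this exact formula can be found in the book of \citet{takacs}.

\citet{abr} showed that the order of magnitude $k/n$ is correct for every
centred step distribution with positive, finite variance. For an aperiodic
integer-valued walk, their result reads
\begin{equation}\label{eq:informal}
\p{S_i>0~\forall~0<i<n \mid S_n=k}=\Theta\left(\frac kn\right)
\quad\mbox{when }0<k=O(\sqrt n).
\end{equation}
Their upper bound comes from cutting the walk into three blocks. The lower
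bound is the harder half. For it they steer the walk away from zero at both
ends and then join the two ends by a positive path. This takes three estimates
of \citet{pp} on walks that stay above a level, the FKG inequality,
Kolmogorov's inequality and the local limit theorem.

There are other routes, which give asymptotics as well as bounds but need more
theory. \citet{ad}, \citet{caravenna} and \citet{vw} combine identities of
Wiener--Hopf type with the renewal theory of ladder variables. \citet{dw} first
obtain a limit theorem for the conditioned walk, by martingale methods and the
invariance principle, and then make it local. Recent forms of the block
argument for the upper bound appear, under stronger moment assumptions, in
\citet{dtw} and \citet{xu}.

Our proof uses no ladder variables, generating functions, correlation
inequalities or invariance principles, and it constructs no positive paths. Let
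$M_n=\min\{S_1,\ldots,S_n\}$ and write $x^+=\max\{x,0\}$. Whatever the
(integrable) step distribution, Bertrand's formula remains exact in the form
\begin{equation}\label{eq:dwass}
\E{M_n^+\mid S_n}=\frac{S_n^+}{n}.
\end{equation}
For steps $\pm1$, $M_n^+$ is just the indicator that the walk stays positive.
In general, put $p(t)=\p{M_n>t,\,S_n=k}$, so that the quantity to be estimated
is $p(0)$. We make two observations.
\begin{enumerate}
\item By (\ref{eq:dwass}), the area under the decreasing function $p$ on
$[0,\infty)$ is of order $k/n^{3/2}$.
\item If $M_n>t$ then the first step exceeds $t$. Keeping track of this in the
block argument gives $p(t)=O(\psi(t)\,k/n^{3/2})$ for a fixed function $\psi$,
which is integrable because the variance is finite.
\end{enumerate}
At $t=0$, the second observation is the upper bound. It also shows that half of
the area lies over a fixed interval $[0,L]$, so $p(0)$ is at least the area
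divided by $2L$. This is the lower bound.

The identity (\ref{eq:dwass}) is due to \citet{dwass}; its unconditional form
is equivalent to the formula of \citet{kac} for the expected maximum of a
random walk, and we prove it by the classical symmetry argument for that
formula. The three blocks are taken from \citet{abr}. The one estimate that the
block argument needs, Lemma~\ref{lem:survival}, is also known
\citep{kozlov,pp}; we derive it from (\ref{eq:dwass}) and the standard
subadditivity of passage times. Our contribution is to obtain the lower bound
from the upper bound by way of (\ref{eq:dwass}), a step that we have not found
in the literature.

\subsection*{Outline}
Section~\ref{sec:general} contains the theorem and its complete proof. The
statement printed in \citet{abr} needs two small corrections, and
Section~\ref{sec:counterexamples} shows that neither can be avoided.
Section~\ref{sec:conclusion} has some closing remarks.

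\section{A general ballot theorem}\label{sec:general}
Let $X$ have mean zero and variance $\sigma^2\in(0,\infty)$, let
$X_1,X_2,\ldots$ be independent copies of $X$, and let $S_n=X_1+\cdots+X_n$,
with $S_0=0$. We call $X$ \emph{lattice} if it almost surely lies in $b+h\Z$
for some $b\in\R$ and $h>0$; the largest such $h$ is its \emph{span}. As in
\citet{abr}, whose period is $1/h$, a number $A>0$ is \emph{acceptable} if $X$
is non-lattice, or if $X$ is lattice and $A$ is at least its span.

\begin{thm}\label{thm:main}
Fix an acceptable $A$ and any $K\geq1$. There are constants $C$ and $n_0$,
depending only on $A$, $K$ and the law of $X$, such that for all $n\geq1$ and
$k>0$,
\[
\p{k\leq S_n<k+A,\ S_i>0~\forall~0<i<n}\leq\frac{C\max\{k,1\}}{n^{3/2}},
\]
and for all $n\geq n_0$ and $0<k\leq K\sqrt n$,
\[
\p{k\leq S_n<k+A,\ S_i>0~\forall~0<i<n}\geq\frac{\max\{k,1\}}{Cn^{3/2}}.
\]
\end{thm}

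The case $K=1$ is Theorem~1 of \citet{abr}, with the corrections explained in
Section~\ref{sec:counterexamples}. The proof uses one quoted theorem and two
lemmas. The quoted theorem is the local limit theorem of Gnedenko and Stone
(see \citealp{stone}, and \citealp[Section~8.4]{bgt}).

\begin{thm}\label{thm:llt}
Let $\varphi$ be the standard normal density. If $X$ is non-lattice then for
each fixed $h>0$, as $n\to\infty$,
\[
\sigma\sqrt n\,\p{x\leq S_n<x+h}-h\,\varphi\!\left(\frac{x}{\sigma\sqrt n}\right)\to0
\]
uniformly in $x\in\R$. If $X$ lies in $b+h\Z$ and has span $h$, the same holds
uniformly in $x\in nb+h\Z$.
\end{thm}

In the lattice case, a half-open interval of acceptable length $A$ contains at
least one and at most $1+A/h$ points of $nb+h\Z$. So in both cases there are
positive constants $c_1,c_2,n_0$ with
\begin{align}
\p{x\leq S_n<x+A}&\leq \frac{c_1}{\sqrt{n+1}}
  &&\mbox{for all }n\geq0,\ x\in\R,\label{eq:local_upper}\\
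\p{k\leq S_n<k+A}&\geq \frac{c_2}{\sqrt n}
  &&\mbox{for all }n\geq n_0,\ 0<k\leq K\sqrt n.\label{eq:local_lower}
\end{align}
(In (\ref{eq:local_upper}), small values of $n$ are covered by enlarging
$c_1$.) We need nothing else from Theorem~\ref{thm:llt}. The first lemma is
Dwass's identity; recall that $M_n=\min\{S_1,\ldots,S_n\}$.

\begin{lem}\label{lem:dwass}
For all $n\geq1$, $\E{M_n^+\mid S_n}=S_n^+/n$ almost surely.
\end{lem}
\begin{proof}
If $S_n\leq0$ then $M_n^+=0$. Let $f(x_1,\ldots,x_{n-1})$ be the least of the
numbers $0,\ x_1,\ x_1+x_2,\ \ldots,\ x_1+\cdots+x_{n-1}$. If $S_n>0$ then
\[
M_n^+=M_n-\min\{0,M_n\}=X_1+f(X_2,\ldots,X_n)-f(X_1,\ldots,X_{n-1}).
\]
Permuting the steps changes neither their joint law nor their sum. Hence, given
$S_n$, the last two terms have the same mean, and $X_1$ has mean $S_n/n$.
\end{proof}

The second lemma bounds the tail of $T_x=\inf\{i\geq1:S_i<-x\}$.

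\begin{lem}\label{lem:survival}
There is $c_3$ such that $\p{T_x\geq n}\leq c_3(1+x)/\sqrt n$ for all $x\geq0$
and $n\geq1$.
\end{lem}
\begin{proof}
Choose $a>0$ with $q=\p{X\geq2a}>0$. If $X_1\geq2a$ and no partial sum of
$X_2,\ldots,X_j$ is below $-a$, then $M_j\geq a$. So by Lemma~\ref{lem:dwass},
\[
aq\,\p{T_a\geq j}\leq\E{M_j^+}=\frac{\E{S_j^+}}{j}\leq\frac{\sigma}{\sqrt j}.
\]
Thus $T_a$ is almost surely finite, and summing over $1\leq j\leq n$ gives
$\E{\min\{T_a,n\}}\leq2\sigma\sqrt n/(aq)$. After $r=\lfloor x/a\rfloor+1$
successive descents, each by more than $a$, the walk is below $-x$. By the
strong Markov property, $T_x$ is therefore at most a sum of $r$ copies of
$T_a$. Since $t\mapsto\min\{t,n\}$ is increasing and subadditive,
\[
n\,\p{T_x\geq n}\leq\E{\min\{T_x,n\}}\leq r\,\E{\min\{T_a,n\}}
\leq\left(1+\frac xa\right)\frac{2\sigma\sqrt n}{aq}.\qedhere
\]
\end{proof}

We take $c_3$ large enough that the lemma also holds for the walk with step
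$-X$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $I=[k,k+A)$ and $\kappa=\max\{k,1\}$, and for $t\geq0$ let
\[
p(t)=\p{M_n>t,\ S_n\in I},\qquad \psi(t)=\E{(1+X)\I{X>t}}.
\]
The probability in the theorem is $p(0)$. Note that
$\int_0^\infty\psi(t)\,dt=\E{(1+X)X^+}<\infty$.

\medskip\noindent\emph{Upper bound.}
Let $m=\lceil n/3\rceil$. If $M_n>t$ and $S_n\in I$, then the following events
both occur:
\begin{itemize}
\item[$E_1$:] $X_1>t$, and $S_{1+i}-S_1\geq-X_1$ for all $0<i<m$;
\item[$E_2$:] $S_{n-i}-S_n\geq-(k+A)$ for all $0<i<m$.
\end{itemize}
Conditioning on $X_1$ and applying Lemma~\ref{lem:survival} gives
$\p{E_1}\leq c_3\psi(t)/\sqrt m$. Applying the lemma to the steps
$-X_n,-X_{n-1},\ldots$ gives $\p{E_2}\leq c_3(1+k+A)/\sqrt m$. The event $E_1$
depends on the first $m$ steps and $E_2$ on the last $m-1$, which leaves
$n-2m+1\geq m-1$ steps in between. Given the outer steps, $S_n\in I$ requires
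the sum of the middle steps to fall in a prescribed interval of length $A$. By
(\ref{eq:local_upper}), this has probability at most $c_1/\sqrt m$. The three
blocks are independent, so
\begin{equation}\label{eq:domination}
p(t)\leq c_4\,\psi(t)\,\frac{\kappa}{n^{3/2}}\qquad\mbox{for all }t\geq0,
\end{equation}
where $c_4=3^{3/2}c_1c_3^2(2+A)$. Taking $t=0$ proves the upper bound.

\medskip\noindent\emph{Lower bound.}
Fix $L\geq1$, independent of $n$ and $k$, with
$c_4\int_L^\infty\psi(t)\,dt\leq c_2/2$. When $S_n\in I$ we have
\[
\frac{\kappa M_n^+}{S_n}\leq L\,\I{M_n>0}+(M_n-L)^+.
\]
Indeed, if $k\geq1$ then the left side is at most $M_n^+$, since
$\kappa\leq S_n$; and if $k<1$ then it is at most $\I{M_n>0}$, since
$M_n\leq S_n$. Take expectations over the event $\{S_n\in I\}$, using
Lemma~\ref{lem:dwass} on the left and then (\ref{eq:domination}) on the right:
\[
\frac{\kappa}{n}\,\p{S_n\in I}\leq L\,p(0)+\int_L^\infty p(t)\,dt
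\leq L\,p(0)+\frac{c_2\kappa}{2n^{3/2}}.
\]
For $n\geq n_0$ and $k\leq K\sqrt n$, the left side is at least
$c_2\kappa/n^{3/2}$ by (\ref{eq:local_lower}). Hence
$p(0)\geq c_2\kappa/(2Ln^{3/2})$.
\end{proof}

The conditional form (\ref{eq:informal}) follows, and it needs no restriction
on $n$.

\begin{cor}\label{cor:conditional}
With $A$ and $K$ as above, there is $C'$ such that whenever $n\geq1$,
$0<k\leq K\sqrt n$ and $\p{k\leq S_n<k+A}>0$,
\[
\frac{\max\{k,1\}}{C'n}\leq\p{S_i>0~\forall~0<i<n\mid k\leq S_n<k+A}
\leq\frac{C'\max\{k,1\}}{n}.
\]
\end{cor}
\begin{proof}
For $n\geq n_0$, combine Theorem~\ref{thm:main} with (\ref{eq:local_upper}) and
(\ref{eq:local_lower}). For $n<n_0$, the ratio $\max\{k,1\}/n$ lies in
$[1/n_0,K]$. The conditional probability lies in $[1/n,1]$, by
Lemma~\ref{lem:dwass} and the fact that $\I{M_n>0}\geq M_n^+/S_n$ when $S_n>0$.
\end{proof}

\section{Counterexamples}\label{sec:counterexamples}
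Theorem~1 of \citet{abr} is printed with $n^{1/2}$ in both denominators, and
with its lower bound asserted for every $n$. The following examples show that
Theorem~\ref{thm:main} has to differ from it in these two respects.

The exponent $1/2$ is a misprint. At $k=\sqrt n$ the printed lower bound would
give $\p{k\leq S_n<k+A}\geq1/C$ for all $n$, which contradicts
(\ref{eq:local_upper}) whatever the law of $X$. The exponent $3/2$ is the one
that their argument produces and that (\ref{eq:informal}) requires. The printed
upper bound is true, and is weaker than that of Theorem~\ref{thm:main}.

The threshold $n_0$ is needed because a short walk may be unable to reach $k$.
Let $X=\pm1/N$ with equal probabilities and let $k=\sqrt n$. For every $n<N^2$
we have $S_n\leq n/N<k$, so the probability in Theorem~\ref{thm:main} is zero.
Corollary~\ref{cor:conditional} shows that for small $n$ the only obstacle is
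the size of $\p{k\leq S_n<k+A}$ itself.

\section{Conclusion}\label{sec:conclusion}
The proof above gives orders of magnitude only; for asymptotics one should turn
to the papers cited in the introduction. It does show where each hypothesis
acts. The condition $k=O(\sqrt n)$ is used only in (\ref{eq:local_lower}).
Finite variance gives the diffusive estimates (\ref{eq:local_upper}),
(\ref{eq:local_lower}) and Lemma~\ref{lem:survival}, and it is used once more
to make $\psi$ integrable.

Addario-Berry and Reed ask which multisets of $n$ reals with sum $k>0$ have the
property that a uniformly random ordering keeps all partial sums positive with
probability of order $k/n$. The proof of Lemma~\ref{lem:dwass} uses only the
exchangeability of the steps, so in this setting it gives
\[
\p{M_n>0}=\frac{k}{n}\cdot\frac{1}{\E{M_n\mid M_n>0}}.
\]
Their question is thus equivalent to asking when $\E{M_n\mid M_n>0}$ is of
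constant order. Our proofs of Lemma~\ref{lem:survival} and of
(\ref{eq:domination}) use independence, and it would be interesting to find
substitutes for them when the steps are sampled without replacement.

\end{document}
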